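# Feynman scaling of leading neutrons from the Balitsky–Kovchegov equation for an arbitrary target response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the high energy behavior of leading neutron spectra in $e+p\to e+n+X$ without a model for the pion flux, the dipole-pion cross section or the absorptive corrections. The photon is described by the dipole cascade of the fixed coupling Balitsky–Kovchegov equation, and the final state of the proton may depend in any way on the dipoles that hit it. Far above the saturation scale, the normalized spectrum depends only on the BFKL saddle point, up to corrections of order $1/\ln(1/x)$. Feynman scaling therefore holds there without saturation. In the geometric scaling regime, the cross section factorizes into energy independent coefficients and weights given by derivatives of the inclusive cross section. This yields an optimal bound on the violation of Feynman scaling in terms of inclusive quantities. Deep in saturation, a nonzero scaling spectrum requires the neutron to survive arbitrarily many collisions. The results are asymptotic, and no fit to data is made.

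## I. INTRODUCTION

In a sizeable fraction of deep inelastic $ep$ events, a neutron carries away a large fraction $x_L$ of the proton momentum. The H1 Collaboration found that the $x_L$ spectrum of these leading neutrons, normalized to the inclusive cross section, is compatible with no dependence on the photon-proton energy $W$ [1]. This is the behavior expected from Feynman scaling and limiting fragmentation [2]. Its origin in QCD matters for extrapolations to future colliders, and for the extraction of the pion structure from the same data [3].

Carvalho, Gonçalves, Spiering and Navarra described the spectra by combining one-pion exchange with the color dipole formalism [4]. They argued that linear evolution violates Feynman scaling and that gluon saturation leads to it. Kumar and Toll then found numerically that the normalized spectrum scales in dipole models both with and without saturation [5], and Kumar observed geometric scaling in the leading neutron data [6]. The calculations of Refs. [4,5] take the dipole-pion cross section to be proportional to the dipole-proton one, and treat absorption as a multiplicative factor. Absorption has been studied separately in eikonal models [7,8], together with the migration of the neutron to lower $x_L$ [9], and through a nonlinear evolution equation, which gave a survival probability that falls with energy [10]. All these conclusions rest on a specific production mechanism.

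In this paper we remove that dependence. We keep the fixed coupling Balitsky–Kovchegov (BK) equation [11] in the translational invariance approximation, and we leave the response of the proton arbitrary. We prove Feynman scaling in the dilute region and give the order of its violation. In the geometric scaling regime we obtain a factorization formula and, from it, the largest violation that any target can produce. Finally, we find the condition under which saturation leads to scaling.

Our derivations treat Mueller's dipole cascade [12] as a branching random walk, the viewpoint behind the traveling wave solutions of the BK equation [13]. The grouping of the extreme particles of such a walk into independent clusters was conjectured by Brunet and Derrida [14] and proved by Madaule [15]. Le, Mueller and Munier used related ideas for diffraction, and found weights proportional to $1/[k(k-1)]$ for $k$ participating dipoles [16]. A limit theorem for the walk conditioned on an unusually large maximum, analogous to our dilute limit, is due to Luo [17]. The formulas for general target fragmentation observables, and the bounds that follow from them, are to our knowledge new.

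Section II sets up the cross section and collects the properties of the cascade. Section III states and derives the results, and Section IV summarizes them.

## II. LEADING NEUTRON PRODUCTION IN THE DIPOLE CASCADE

### A. The cross section

We fix a small reference value $x_0$ and regard everything above that momentum fraction, including the pion cloud, as part of the target. We use the variables

$$
y=\frac{\alpha_sN_c}{\pi}\ln\frac{x_0}{x},\qquad \rho=\ln (r^2Q_0^2),\qquad L=\ln\frac{Q^2}{Q_0^2},
$$

where $r$ is a dipole size and $Q_0$ is a fixed scale. The photon splits into a dipole, which develops a cascade over the interval $y$. At large $N_c$, each dipole $\boldsymbol r$ splits independently into $\boldsymbol r_1$ and $\boldsymbol r_2=\boldsymbol r-\boldsymbol r_1$ at the rate [12]

$$
dK=\frac{d^2\boldsymbol r_1}{2\pi}\,\frac{r^2}{r_1^2r_2^2}. \tag{1}
$$

Emissions after the collision cancel when the fragments of the photon are summed over [18].

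Let $\mathcal N_0$ be the dipole-proton amplitude at $x_0$. Each dipole of the cascade scatters inelastically, independently of the others, with probability $p(\rho)=1-(1-\mathcal N_0)^2$. We call such a dipole *struck*. We assume that $p$ is continuous, nondecreasing and not identically zero, and that

$$
p(\rho)\le\min(1,Ce^{a\rho}),\qquad \gamma_s<a\le1, \tag{2}
$$

with $\gamma_s\simeq0.6275$ defined below. The Golec-Biernat–Wüsthoff (GBW) form [19] has $a=1$. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

Let $\Xi$ be the list of the values of $\rho$ of the struck dipoles, and let $m$ be their number. Let $h(\Xi)$ be the probability that the most energetic neutron falls in a chosen region of $(x_L,p_T)$. For a cascade started at $\rho$, write $U(\rho,y)=\langle h(\Xi)\rangle$. The cross section is

$$
\sigma_h=\frac{\sigma_0}{2}\int_0^1dz\int d^2\boldsymbol r\sum_{L,T}|\Psi|^2\,U
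=\int du\,\phi(u)\,U(u-L,y), \tag{3}
$$

where $\sigma_0/2$ is the area of the target and $u=\ln(r^2Q^2)$. For massless quarks, with $\epsilon^2=z(1-z)Q^2$,

$$
\sum_{L,T}|\Psi|^2=\frac{3\alpha_{em}}{2\pi^2}\sum_fe_f^2\Big\{[z^2+(1-z)^2]\epsilon^2K_1^2(\epsilon r)+4Q^2z^2(1-z)^2K_0^2(\epsilon r)\Big\}.
$$

The product $r^2|\Psi|^2$ is bounded and falls exponentially with $\epsilon r$. At large $u$, only a range of $z$ of width $e^{-u}$ contributes. Hence

$$
0\le\phi(u)\le C\min(1,e^{-u}),\qquad \phi(-\infty)=\phi_0>0. \tag{4}
$$

For $h=1$ on every nonempty list, $U$ is the probability $P(\rho,y)$ of an inelastic collision. It solves the BK equation with initial condition $p$, and Eq. (3) gives the inelastic (nondiffractive) cross section $\sigma_{in}$. We study the normalized yield

$$
R=\sigma_h/\sigma_{in}.
$$

The total cross section is also of the form (3). It equals $2\sigma_h$ for $h=1-\prod_{i\in\Xi}[1-\mathcal N_0(\rho_i)/p(\rho_i)]$.

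### B. The target response

Our one hypothesis on neutron production is that the final state of the target depends on the cascade only through the struck dipoles. Thus $h$ does not depend explicitly on $W$ or $Q^2$, and

$$
0\le h\le1,\qquad h(\emptyset)=0 .
$$

We take $h$ to be continuous in the sizes at fixed $m$. It is otherwise arbitrary.

This is the probabilistic hypothesis used in Glauber and AGK [20] treatments of absorption. For example, one-pion exchange with absorption corresponds to

$$
h=f\Big[\prod_{i\in\Xi}(1-q_n(\rho_i))-\prod_{i\in\Xi}(1-q_n(\rho_i)-q_\pi(\rho_i))\Big]. \tag{5}
$$

Here $f$ is the pion flux in the chosen region, $q_n$ is the probability that a struck dipole destroys the neutron, and $q_\pi$ is the probability that it hits only the pion. The impulse approximation is the case $q_n=0$. Other meson exchanges, resonance decays, migration and the fragmentation of the proton remnant change $h$, but none of the derivations below.

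### C. Properties of the cascade

For $0<{\rm Re}\,\gamma<1$, the sum $X_\gamma=\sum_ie^{\gamma(\rho_i-\rho)}$ over all dipoles has the BFKL average

$$
\langle X_\gamma\rangle=e^{\chi(\gamma)y},\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma). \tag{6}
$$

The ratio $\chi(\gamma)/\gamma$ has a unique minimum, $v_s=\chi'(\gamma_s)\simeq4.88$, at $\gamma=\gamma_s$.

We also need the following bound, which holds uniformly on bounded intervals of $y$:

$$
\langle X_\beta^{\,\theta}\rangle\le C\qquad\text{if } \beta>0,\quad 1<\theta\le2,\quad\theta\beta<1. \tag{7}
$$

To prove it, note that the splitting of a dipole of weight $w$ changes $X_\beta$ by $w\eta$, where $\eta=(r_1^{2\beta}+r_2^{2\beta})/r^{2\beta}-1$. This quantity vanishes like a positive power when $r_1$ or $r_2$ tends to zero, and grows like $r_1^{2\beta}$ at infinity. Both $\int|\eta|\,dK$ and $\int|\eta|^\theta dK$ are therefore finite. The inequalities

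$$
(X+b)^\theta\le X^\theta+\theta X^{\theta-1}b+2|b|^\theta,\qquad \sum_iw_i^\theta\le X^\theta
$$

then give $\partial_y\langle X_\beta^\theta\rangle\le C\langle X_\beta^\theta\rangle$. This estimate is uniform when daughters smaller than a fraction $\varepsilon$ of their parent are discarded. The full cascade is the increasing limit of these truncated ones [21], which proves (7).

We will use three published theorems. Consider a branching random walk with non-lattice positions $V_i$ that never dies out, with infinitely many offspring allowed. Assume that in the first generation

$$
\Big\langle\sum e^{-V_i}\Big\rangle=1,\qquad \Big\langle\sum V_ie^{-V_i}\Big\rangle=0,\qquad \Big\langle\sum V_i^2e^{-V_i}\Big\rangle<\infty .
$$

Assume also that $\sum e^{-V_i}$ and $\sum\max(V_i,0)e^{-V_i}$ have a finite moment of some order larger than one. In generation $\ell$, put $\tilde V_i=V_i-\frac32\ln\ell$. Then $\sum V_ie^{-V_i}$ converges to a positive random variable $Z$, and the following hold.

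**(a)** The points $\tilde V_i$ converge in law, on bounded intervals, to a cluster process. Given $Z$, one draws Poisson points with density $\lambda Ze^{\tilde V}$, where $\lambda$ is a constant. Each point is replaced by an independent translated copy of a random cluster, whose law does not depend on $Z$ (Ref. [15], Theorem 1.1).

**(b)** For $\beta>1$, $s\ge1$ and all $\ell>1$, one has ${\rm Prob}\big(\sum e^{-\beta\tilde V_i}\ge e^{\beta s}\big)\le C(1+s)e^{-s}$ (Ref. [15], Proposition 2.1).

**(c)** $\zeta\,{\rm Prob}(Z>\zeta)\to1$ as $\zeta\to\infty$ (Ref. [22], Theorem 2.2).

These theorems apply to $V_i=\gamma_s(v_sy-\rho_i+\rho)$, sampled at $y=\ell\tau$ for any step $\tau>0$. By Eq. (6), the three averages equal $1$, $0$ and $\gamma_s^2\chi''(\gamma_s)\tau$. The moment conditions follow from Eq. (7), since $\max(V,0)e^{-V}\le Ce^{-(1-\varepsilon)V}$.

## III. RESULTS

### A. The dilute region

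Far above the saturation scale we have $L/y>v_s$. We define the saddle point $\gamma$ by $\chi'(\gamma)=L/y$, and keep it in a compact subinterval of $(\gamma_s,a)$.

**Result 1.** *There is a function $G_h$ with bounded derivative such that, as $y\to\infty$,*

$$
R=G_h(\gamma)+O(1/y). \tag{8}
$$

*Consequently, at fixed $Q^2$,*

$$
|R(y+\Delta)-R(y)|\le C\,\frac{1+|\Delta|}{y}. \tag{9}
$$

*The constants do not depend on $h$.*

The bound therefore holds for all regions of $(x_L,p_T)$ at once.

To derive it, we compare the exact evolution with the linear one, $T_yF(\rho)=\langle\sum_iF(\rho_i)\rangle$. For integers $j\ge0$, define

$$
d_j=U(\cdot,j+1)-T_1U(\cdot,j),
$$

and set $d_{-1}=U(\cdot,0)$.

After the first unit of rapidity, let $M$ be the number of dipoles that will have a struck descendant. If $M\le1$, then $h(\Xi)$ equals the sum of the responses to the separate subcascades. Otherwise the two differ by at most $M$. Hence $|d_j|\le\langle M\,\mathbf 1_{M\ge2}\rangle$.

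Given the first step, $M$ is a sum of independent indicators with mean $\mu=\sum_iP(\rho_i,j)$. The conditional average of $M\,\mathbf 1_{M\ge2}$ is thus at most $\mu\min(1,\mu)\le\mu^\theta$, for $1\le\theta\le2$. Equations (2) and (6) give $P(\rho,j)\le T_jp\le Ce^{\gamma_s(\rho+v_sj)}$. Using Eq. (7) with $\theta=\gamma'/\gamma_s$, we find

$$
|d_j(\rho)|\le Ce^{\gamma'(\rho+v_sj)},\qquad \gamma_s<\gamma'<1. \tag{10}
$$

Take $\gamma'=\gamma+\delta$ for $\rho<0$ and $\gamma'=\gamma-\delta$ for $\rho>0$, with $\delta$ small. Since $\chi(\gamma)>\gamma v_s$,

$$
|d_j(\rho)|\le C\,e^{\gamma\rho-\delta|\rho|}\,e^{[\chi(\gamma)-c]\,j}. \tag{11}
$$

By Eq. (2), this also holds for $j=-1$. Summing the steps gives

$$
U(\cdot,y)=\sum_{j=-1}^{\lfloor y\rfloor-1}T_{y-j-1}\,d_j+\tilde d . \tag{12}
$$

The term $\tilde d$ comes from the remaining fractional step, and obeys (11) with $j=\lfloor y\rfloor$.

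Equation (6) implies

$$
T_yF(\rho)=e^{\gamma\rho+\chi(\gamma)y}\int d\rho'\,D_y(\rho'-\rho)\,e^{-\gamma\rho'}F(\rho'),
$$

where $D_y$ is the probability density with characteristic function $\exp\{y[\chi(\gamma+i\nu)-\chi(\gamma)]\}$. This function has modulus less than one for $\nu\ne0$, and decays like $|\nu|^{-2y}$. In its Fourier inversion we use $|e^{-i\nu s}-1+i\nu s|\le\nu^2s^2/2$ and expand about $\nu=0$. The odd Gaussian integrals vanish, and we obtain, uniformly in $s$,

$$
D_y(\chi'y+s)=\frac{1+O\big((1+s^2)/y\big)}{\sqrt{2\pi\chi''y}} . \tag{13}
$$

We insert (13) in the terms of (12) with $j\le y/2$. By (11), the errors are summable over $j$ and integrable over $\rho'$. The terms with $j>y/2$ are suppressed by a factor $e^{-cy/2}$. Therefore

$$
U(u-L,y)=\frac{e^{\gamma(u-L)+\chi(\gamma)y}}{\sqrt{2\pi\chi''y}}\Big[A_h(\gamma)+O\Big(\frac{1+u^2}{y}\Big)\Big], \tag{14}
$$

with

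$$
A_h(\gamma)=\sum_{j\ge-1}e^{-(j+1)\chi(\gamma)}\int d\rho\,e^{-\gamma\rho}d_j(\rho). \tag{15}
$$

By Eq. (4), $\phi(u)e^{\gamma u}(1+u^2)$ is integrable. Inserting (14) in (3) gives Eq. (8) with $G_h=A_h/A_{in}$, provided that $A_{in}>0$.

To check this last point, replace $p$ by $\varepsilon p$. The term $j=-1$ of (15) is positive and proportional to $\varepsilon$. By the derivation of (10), the other terms sum to $O(\varepsilon^{(\gamma-\delta)/\gamma_s})$, a power larger than one. So $A_{in}>0$ for small $\varepsilon$. The same is then true at $\varepsilon=1$, because $P$ increases with $p$.

Finally, (11) allows us to differentiate (15) term by term, with bounds independent of $h$. At fixed $Q^2$ the saddle point moves by $O(\Delta/y)$, and Eq. (9) follows.

The same conclusion holds for $\sigma_h/\sigma_{tot}$. Result 1 thus establishes asymptotically the scaling seen numerically in Ref. [5], with no relation assumed between the pion and proton cross sections. The order $1/y$ cannot be improved when $G_h$ is not constant, since $R$ then changes by a finite amount when $y$ changes by a finite factor. Section III E gives such an example.

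### B. Factorization in the geometric scaling regime

We now take $Q^2$ of the order of the saturation scale [13],

$$
Q_s^2=A^{1/\gamma_s}Q_0^2\,e^{\rho_s},\qquad \rho_s=v_sy-\frac{3}{2\gamma_s}\ln y,
$$

where the constant $A$ is fixed below. Our scaling variable is

$$
t=(Q_s^2/Q^2)^{\gamma_s}.
$$

**Result 2.** *As $y\to\infty$ at fixed $t$, the cross sections converge, and their limits satisfy*

$$
\sigma_h(t)=\sum_{n\ge1}g_n\,\sigma_n(t),\qquad
\sigma_n(t)=(-1)^{n+1}\,\frac{t^n}{n!}\,\frac{d^n\sigma_{in}}{dt^n}\ge0 . \tag{16}
$$

*The coefficients $g_n\in[0,1]$ contain all the dependence on $x_L$ and $p_T$, and do not depend on $W$ or $Q^2$. The functions $\sigma_n(t)/\sigma_0$ are the same for all targets.*

For the derivation, put $\xi=\rho+\rho_s$. Up to a constant, $\tilde V_i=\gamma_s(\xi-\rho_i)$. Property (b) shows that, for every $a'>\gamma_s$, the sum $\sum_ie^{a'(\rho_i-\xi)}$ has moments of all orders below $\gamma_s/a'$, bounded uniformly in $y=\ell\tau$. This has two consequences.

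First, $P\le\langle\min(1,C\sum_ie^{a\rho_i})\rangle$ gives

$$
P(\rho,y)\le Ce^{\gamma'\xi},\qquad 0<\gamma'<\gamma_s. \tag{17}
$$

This extends to all large $y$ through $P(\cdot,y+s)\le T_sP(\cdot,y)$.

Second, at fixed $\xi$, struck dipoles with $|\rho_i|>K$ are unlikely for large $K$, uniformly in $y$. For $\rho_i>K$ this is immediate. For $\rho_i<-K$, choose $\gamma_s<a'<a$. Given the cascade, the mean number of such struck dipoles is at most $Ce^{-(a-a')K}\sum_ie^{a'\rho_i}$.

Property (a) therefore implies that the whole list $\Xi$ converges in law to the struck dipoles of the cluster process, and that these are finite in number. Given $Z$, the clusters are Poisson distributed in their position $\rho'$, with density proportional to

$$
Z\,e^{\gamma_s\xi}\,e^{-\gamma_s\rho'}. \tag{18}
$$

The energy and the initial dipole size enter (18) only through an overall factor. Call a cluster struck if it contains a struck dipole. By the marking property of Poisson processes, the number $n$ of struck clusters is Poisson distributed with mean $AZe^{\gamma_s\xi}$. This defines $A$, which is positive because $p\not\equiv0$ and finite because $\Xi$ is finite. The contents of the struck clusters are independent, and their common law depends on neither $Z$ nor $\xi$.

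Let $g_n$ be the average of $h$ over the union of $n$ such clusters. With $\Pi_n(s)=e^{-s}s^n/n!$, we obtain

$$
U(\xi-\rho_s,y)\longrightarrow\sum_{n\ge1}g_n\big\langle\Pi_n(AZe^{\gamma_s\xi})\big\rangle . \tag{19}
$$

So far the limit is taken along $y=\ell\tau$, for any $\tau>0$. The left side is continuous in $y$, since $p$ and $h$ are continuous and the cascade has no fixed splitting times. A continuous function that converges along every sequence $\ell\tau$ converges as $y\to\infty$, by the Croft–Kingman lemma [23].

At $\rho=u-L$ we have $Ae^{\gamma_s\xi}=te^{\gamma_su}$. Equations (4) and (17) allow us to take the limit inside the integral (3). This gives the first part of (16), with

$$
\sigma_n(t)=\int du\,\phi(u)\big\langle\Pi_n(tZe^{\gamma_su})\big\rangle,\qquad
\sigma_{in}(t)=\int du\,\phi(u)\big\langle1-e^{-tZe^{\gamma_su}}\big\rangle . \tag{20}
$$

Differentiating the second formula $n$ times gives the second part of (16). The law of $Z$ is a property of the cascade alone, which completes the derivation.

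The weights are fixed by $F_2$. Repeating the argument with $\mathcal N_0$ in place of $p$ changes only the constant $A$. Hence $\sigma_{tot}(t)=2\sigma_{in}(t/\kappa)$ for a constant $\kappa$. For the GBW initial condition, $p(\rho)=\mathcal N_0(\rho+\ln2)$, and (18) gives $\kappa=2^{\gamma_s}$.

Equation (16) implies geometric scaling of the leading neutron cross section, of the kind observed in Ref. [6], for any production mechanism. It resembles the AGK expansion [20], but $n$ counts clusters rather than cut Pomerons. This is why the derivatives act on the measurable variable $t$, whatever the initial condition.

### C. The optimal bound on scaling violation

Let $w_n=\sigma_n/\sigma_{in}$ be the fraction of inelastic events with $n$ struck clusters. Then $R=\sum_ng_nw_n$, and Eq. (16) gives

$$
w_1=\frac{\gamma_{\rm eff}}{\gamma_s},\qquad \gamma_{\rm eff}=-\frac{\partial\ln\sigma_{in}}{\partial\ln Q^2}. \tag{21}
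$$

**Result 3.** *In the geometric scaling limit, any two values $t$ and $t'$ satisfy*

$$
|R(t)-R(t')|\le\frac12\sum_{n\ge1}|w_n(t)-w_n(t')|\le1-\frac{\min[\gamma_{\rm eff}(t),\gamma_{\rm eff}(t')]}{\gamma_s}. \tag{22}
$$

*The first bound is the supremum over all admissible $p$ and $h$. The second becomes an equality as $t'\to0$.*

The first inequality follows from $0\le g_n\le1$. The middle expression equals $1-\sum_n\min[w_n(t),w_n(t')]$, and keeping only $n=1$ gives the second. We show in Section III D that $w_1(t')\to1$ as $t'\to0$, so the second inequality becomes an equality in that limit. If $h\le h_{\max}$, as in Eq. (5) with $h_{\max}=f$, both bounds are multiplied by $h_{\max}$.

Optimality needs an argument, because the target sees dipoles and cannot count clusters directly. Take

$$
p(\rho)=1-\exp(-e^{a\rho}), \tag{23}
$$

so that each dipole undergoes a Poisson number of collisions with mean $e^{a\rho}$. Deleting each collision with probability $s$ amounts to shifting $\rho$ by $\ln(1-s)/a$. By (18), this multiplies $A$ by $(1-s)^{\gamma_s/a}$. The number $k$ of collisions in a struck cluster therefore has the generating function

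$$
\langle s^k\rangle=1-(1-s)^{\gamma_s/a}. \tag{24}
$$

In particular, $k=1$ with probability $\gamma_s/a$.

Let $J=\{n:w_n(t)>w_n(t')\}$, and choose $h=1$ if $m\in J$ and $h=0$ otherwise. If each cluster has a single collision, then $m=n$. Hence

$$
|g_n-\mathbf 1_{n\in J}|\le1-(\gamma_s/a)^n .
$$

The weights $w_n$ do not depend on $a$. As $a\downarrow\gamma_s$, the difference $R(t)-R(t')$ therefore tends to the middle expression in (22).

### D. The limits of weak and strong saturation

**Result 4.** *The function $R(t)$ behaves as*

$$
R(t)=g_1+\frac{1}{\ln(1/t)}\Big[\sum_{n\ge2}\frac{g_n-g_1}{n(n-1)}+o(1)\Big],\qquad t\to0, \tag{25}
$$

$$
R(t)=\frac1{\ln t}\sum_{n\le t}\frac{g_n}{n}+o(1),\qquad t\to\infty. \tag{26}
$$

*If $h(\Xi)$ tends to $h_\infty$ as $m\to\infty$, uniformly in the sizes, then also $R\to h_\infty$ as $W\to\infty$ at fixed $Q^2$.*

For small $t$, define $H(\zeta)=\int du\,\phi(u)\,{\rm Prob}(Ze^{\gamma_su}>\zeta)$. By (c) and (4), we have $H\le C/\zeta$, and $\zeta H\to B=\int du\,\phi\,e^{\gamma_su}$ at large $\zeta$. At small $\zeta$, $H$ grows at most logarithmically. Integrating (20) by parts, we find for $n\ge2$

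$$
\sigma_n=\int_0^\infty ds\,H(s/t)\,\Pi_n'(s)\simeq Bt\int_0^\infty\frac{ds}{s^2}\,\Pi_n(s)=\frac{Bt}{n(n-1)} .
$$

In the same way,

$$
\sum_{n\ge2}\sigma_n=\int_0^\infty ds\,H(s/t)\,se^{-s}\simeq Bt,\qquad
\sigma_{in}=\int_0^\infty ds\,H(s/t)\,e^{-s}\simeq Bt\ln\frac1t .
$$

The positive terms $\sigma_n/t$ with $n\ge2$ converge, and their sum converges to the sum of their limits. They may therefore be summed against any bounded sequence. This proves (25) and shows that $w_1\to1$. The weights have the same form as those of Ref. [16].

For large $t$, we change variables in (20):

$$
\sigma_n=\frac1{\gamma_s}\int_0^\infty\frac{ds}{s}\,\Pi_n(s)\,\bar\phi(s/t),\qquad
\bar\phi(v)=\Big\langle\phi\Big(\frac{\ln(v/Z)}{\gamma_s}\Big)\Big\rangle .
$$

The function $\bar\phi$ is bounded and tends to $\phi_0$ as $v\to0$. By (4) and (c), $\int_1^\infty\bar\phi\,dv/v$ is finite. Replacing $\bar\phi$ by $\phi_0\mathbf 1_{v<1}$ thus produces errors whose absolute values sum over $n$ to $o(\ln t)$. The remaining integral is

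$$
\int_0^t\frac{ds}{s}\,\Pi_n(s)=\frac1n\sum_{k\ge n}\Pi_k(t).
$$

It differs from $\mathbf 1_{n\le t}/n$ by terms whose absolute sum is bounded. Hence $\sigma_{in}\simeq(\phi_0/\gamma_s)\ln t$, and Eq. (26) follows.

At fixed $Q^2$, split the integral (3) at $\xi=K$. By (17), the region $\xi<K$ gives a bounded contribution. The region $\xi>K$ has total weight $\phi_0\rho_s[1+o(1)]$, which diverges. Because $p$ is nondecreasing, the probability that $m\le m_0$ in this region is at most its value at $\xi=K$. As $y\to\infty$, that value is bounded by the probability of at most $m_0$ struck clusters, which tends to zero as $K\to\infty$. Letting $y$, then $K$, and then $m_0$ go to infinity gives $R\to h_\infty$.

Equation (26) shows that the spectrum has a nonzero scaling limit deep in saturation if and only if the sequence $g_n$ has a nonzero logarithmic mean. In the impulse approximation, Eq. (5) with $q_n=0$ and $q_\pi$ bounded away from zero gives $h_\infty=f$. This is the route to scaling proposed in Ref. [4]. If instead each collision destroys the neutron with a probability bounded away from zero, then $h_\infty=0$ and the yield vanishes, in qualitative agreement with Ref. [10].

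### E. An explicit scaling function

The limiting spectrum can be computed once a response is chosen. Take Eq. (23) with $a=1$, which is the GBW form. By Eq. (14), the shift of $\rho$ used above multiplies $A_{in}(\gamma)$ by $(1-s)^\gamma$. In the dilute region, the number of collisions in an inelastic event thus has the limiting generating function $1-(1-s)^\gamma$. The probability of $k$ collisions is $\gamma(1-\gamma)_{k-1}/k!$, where $(\cdot)_k$ is the Pochhammer symbol.

As an illustration, suppose that each collision multiplies the momentum of the leading baryon by an independent factor, uniform in $(0,1)$. This is the simplest migration law of Ref. [9]. After $k$ collisions the spectrum is $\ln^{k-1}(1/x_L)/(k-1)!$. The sum over $k$ gives

$$
\frac{dG}{dx_L}=\gamma\;{}_1F_1\Big(1-\gamma;\,2;\,\ln\frac1{x_L}\Big). \tag{27}
$$

This spectrum is flat for $\gamma\to1$ and softens as the saturation line is approached. By Eq. (24), its value at $\gamma=\gamma_s$ is $dg_1/dx_L$. For this response, the dilute limit therefore matches the limit $t\to0$ of the geometric scaling regime.

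## IV. SUMMARY

We have derived the energy dependence of leading neutron production from the BK cascade, for an arbitrary response of the target. The pion flux, the additive quark model and the absorptive corrections, which were sources of uncertainty in earlier work, affect only the function $G_h$ and the coefficients $g_n$.

Feynman scaling holds in the dilute region up to corrections of order $1/\ln(1/x)$, so its observation is not evidence of saturation. Near the saturation line, the cross section obeys the factorization formula (16). The spectrum can change with energy there only because events with several struck clusters become frequent. Their fraction is $1-\gamma_{\rm eff}/\gamma_s$, and the inclusive cross section fixes the optimal bound (22) on the resulting violation. Deep in saturation, a nonzero scaling spectrum requires neutron production to persist after arbitrarily many collisions.

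These statements assume leading order evolution at fixed coupling and large $N_c$, translational invariance, massless quarks, and the hypothesis of Section II B. They are asymptotic in $y$, which is only of order one at HERA, and they do not replace a numerical fit of those data. We have not treated the crossover in which $\ln(Q^2/Q_s^2)$ grows with $y$ but more slowly than $y$. The extension to running coupling and to full impact parameter dependence also remains open.
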